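# Scalable Algorithms in Polytope Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

Shared computing systems must divide capacity among jobs without knowing how long the jobs will run. In *polytope scheduling*, the feasible processing rates form a convex packing region, and we seek to minimize total weighted flow time. An algorithm is *scalable* if it is constant-competitive at speed $1+\varepsilon$ for every $\varepsilon>0$. Proportional Fairness is constant-competitive at constant speed on *monotone* regions, but it is not scalable even on one machine. The known scalable algorithm for general classes of regions needs the job sizes.

We give a non-clairvoyant $(1+\varepsilon)$-speed $O(1/\varepsilon^2)$-competitive algorithm for every region in which jobs are *substitutes*. These include polymatroids, generalized flows and unrelated machines. We then show that *monotone regions admit no scalable algorithm*, even with randomization and known job sizes. Lastly, we reduce the speed needed for non-clairvoyant graph scheduling from $4+\varepsilon$ to $2+\varepsilon$. The analysis has parallels with a min–max view of Nash welfare that Jagadeesan, Garg and Steinhardt developed for recommender systems.

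## 1 Introduction

Clusters and networks serve many jobs at once, subject to constraints on machines, links and memory. Im, Kulkarni and Munagala [IKM18] captured these settings in one model: at each moment, the scheduler picks a vector of processing rates from a packing region. Jobs arrive over time, and the scheduler is *non-clairvoyant*, meaning that it learns a job's size only when the job finishes.

For weighted flow time, constant competitiveness requires extra speed even on one machine [BC09]. A scalable algorithm is therefore the natural goal. Two general methods come close to it.

1. *Proportional Fairness* (PF) maximizes the Nash welfare of the rates and ignores job sizes. It is constant-competitive at speed $e+\varepsilon$ on monotone regions, where adding a job never raises the PF rate of another [IKM18]. However, it needs speed at least $2$ on one machine [E00].
2. *Gradient descent on the residual optimum* is scalable under substitutes conditions [CIP25]. However, it needs the job sizes.

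These results leave two questions:

> *Can a scheduler be scalable on a general class of regions without knowing job sizes? Does the monotone class admit a scalable algorithm at all?*

We answer the first question positively and the second negatively.

**When scalable scheduling is possible.** Jobs are *substitutes* if the best value obtainable from a set of jobs, at fixed prices per unit of rate, is submodular in the set. For all such regions we give a deterministic non-clairvoyant algorithm that is $(1+\varepsilon)$-speed $O(1/\varepsilon^2)$-competitive (Theorem 1). To our knowledge, it is the first scalable non-clairvoyant algorithm for matroids, polymatroids and generalized flows.

**When it is impossible.** Cobb–Douglas utilities give monotone regions. We show that on these regions every online algorithm with speed $1.01$ has competitive ratio $\Omega(\sqrt n)$, where $n$ is the number of jobs (Theorem 2). Among CES utilities with exponent $\rho\in[0,1]$, a scalable algorithm exists exactly when $\rho=1$ (Corollary 3).

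**Speed for sparse constraints.** If each job meets at most $k$ constraints, speed $k+\varepsilon$ suffices (Theorem 3). For graph scheduling this gives speed $2+\varepsilon$, improving on the $4+\varepsilon$ of [JLZ26].

**Technical tools.** Jagadeesan, Garg and Steinhardt [JGS22] show that competing content producers can settle on a single genre exactly when
$$\inf_y\sup_{y'}\sum_{i=1}^N y'_i/y_i=N,$$
where $y,y'$ range over the powered values that $N$ users can receive. The optimal direction maximizes Nash welfare, and producers randomize quality by a power law. Our analysis resembles theirs in two ways.

1. We treat a similar identity as an invariant to maintain over time. We keep a reference point that satisfies it but *need not be feasible*. This freedom lets reference rates only increase (Lemma 3).
2. We recover feasible rates by a min–max exchange, testing the dual variables against a power-law threshold (Lemma 2).

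### 1.1 Related Work

**Scalable non-clairvoyant scheduling.** Scalable algorithms are known for one machine [KP00], for speed-up curves on identical processors [EP12], and for unrelated machines [IKMP14]. On one machine, our algorithm is a variant of the LAPS algorithm of [EP12]. Our potential function, a price-weighted sum of lags, follows [E00, EP12, IKM18]. Keeping a per-job quantity monotone over time is also central to [IKMP14].

**Polytope scheduling.** On general regions, deterministic non-clairvoyant algorithms need speed $\Omega(\sqrt{\log n})$ [IKM18], so some restriction is necessary. The closest work is that of Chen, Im and Petety [CIP25], whose scalable algorithm is clairvoyant. Jäger, Lindermayr and Megow [JLM25] analyze PF for completion time. Jäger, Lindermayr and Zondervan [JLZ26] sharpen the guarantees of PF on unrelated machines and beyond, using a class that they call support submodular. They also prove the speed bound $4+\varepsilon$ for graph scheduling, where speed $2+\varepsilon$ was known with clairvoyance [DM20].

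**Markets and matching.** The first-order condition for Nash welfare is classical [K97]. Our substitutes condition is the bidder submodularity of Ausubel and Milgrom [AM02], and we claim no novelty for it. Uncrossing tight sets comes from polymatroid theory [E70]. The choice between two jobs in our lower bound is modeled on online matching [KVV90].

## 2 Model and Preliminaries

**Jobs and rates.** Each of $n$ jobs has a release time $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. The *region* $P\subseteq\mathbb R^n_{\ge0}$ is compact, convex and downward closed, and $m_j:=\max_{z\in P}z_j>0$ for every $j$. At time $t$, the scheduler picks $y(t)\in P$ supported on the set $A(t)$ of released, unfinished jobs. At speed $\sigma$, job $j$ is processed at rate $\sigma y_j(t)$. We write $w(S)=\sum_{j\in S}w_j$.

**Information.** An online algorithm knows the weights of released jobs and the restriction of $P$ to those jobs. A clairvoyant algorithm also knows their sizes.

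**Objective.** If job $j$ completes at time $C_j$, the total weighted flow time is
$$\sum_jw_j(C_j-r_j)=\int_0^\infty w(A(t))\,dt.$$
An algorithm is *$\sigma$-speed $c$-competitive* if its cost ALG at speed $\sigma$ is at most $c$ times the offline optimum OPT at speed $1$. It is *scalable* on a class of regions if, for every $\sigma>1$, this holds with $c$ depending only on $\sigma$.

### 2.1 Nash welfare and its certificate

For prices $\pi\ge0$ and a set $S$ of jobs, let
$$h(\pi,S):=\max_{z\in P}\sum_{j\in S}\pi_jz_j.$$
Take $y\in P$ positive on $A$, and set $\pi_j=w_j/y_j$. Choosing $z=y$ shows that $h(\pi,S)\ge w(S)$ for all $S\subseteq A$. By first-order optimality, $y$ maximizes $\sum_{j\in A}w_j\log y_j$ if and only if $h(\pi,A)=w(A)$. PF runs this maximizer.

We keep these two properties and add a third. A *$\gamma$-price rule* gives every job $j\in A(t)$ a price $\pi_j(t)>0$. It is non-clairvoyant, changes prices only at releases and completions, and satisfies:

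- **(C1)** The price of a job never increases.
- **(C2)** $h(\pi(t),S)\ge w(S)$ for all $S\subseteq A(t)$.
- **(C3)** $h(\pi(t),A(t))\le\gamma\, w(A(t))$.

The PF prices satisfy (C2) and (C3) with $\gamma=1$, but an arrival can violate (C1).

### 2.2 Warmup: one machine

On one machine, $h(\pi,S)=\max_{j\in S}\pi_j$. PF gives every job the price $w(A)$, which rises with each arrival. Instead, let $\pi_j$ be the weight of the jobs in $A$ released no later than $j$. This is a $1$-price rule.

The reference rates $w_j/\pi_j$ are now infeasible: with unit weights, they sum to a harmonic number. Still, sharing the machine among a small fraction of the newest jobs collects nearly all of $h(\pi,A)$. Lemma 2 extends this observation to every region.

### 2.3 Substitutes and monotonicity

**Definition 1.** The region $P$ has *substitutes* if $S\mapsto h(\pi,S)$ is submodular for every $\pi\ge0$.

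**Definition 2** ([IKM18]). An instance is *monotone* if, for all sets of jobs $S\subseteq S'$ and all $j\in S$, the PF rate of $j$ in $S$ is at least its PF rate in $S'$.

Definition 1 concerns competition at fixed prices. Definition 2 concerns competition at fixed weights.

## 3 When is scalable scheduling possible?

### 3.1 An algorithm for regions with substitutes

The algorithm **Falling Prices** has a parameter $\beta>1$. At every release or completion time, it updates $A$ and does the following.

1. Give each new job $j$ the price $w(A)/m_j$. All other jobs keep their prices.
2. Go once through $A$, in any order, and lower each price to the smallest value at which (C2) holds.
3. Until the next event, run a vector $y\in P$ supported on $A$ that maximizes $\sum_{j\in A}\pi_jy_j$ subject to $\pi_jy_j\le(\beta-1)w_j$ for all $j\in A$.

We assume that these steps are carried out exactly, and we study only the competitive ratio.

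**Theorem 1.** *Let $P$ have substitutes, and let $\varepsilon>0$. With $\beta=2(1+\varepsilon)/\varepsilon$, Falling Prices is $(1+\varepsilon)$-speed $\frac{2(1+\varepsilon)(2+\varepsilon)}{\varepsilon^2}$-competitive for total weighted flow time.*

**Proof techniques for Theorem 1.** We separate the choice of prices from the choice of rates. The first lemma holds for every region.

**Lemma 1.** *Given a $\gamma$-price rule and $\sigma>\gamma$, run Step 3 with its prices and with $\beta=2\sigma/(\sigma-\gamma)$. The resulting non-clairvoyant algorithm is $\sigma$-speed $\frac{2\sigma(\sigma+\gamma)}{(\sigma-\gamma)^2}$-competitive.*

The cap in Step 3 limits the effort spent on jobs that the optimum has not finished either. The next lemma shows that the cap costs little. It also holds for every region.

**Lemma 2.** *Suppose $\pi>0$ and $h(\pi,S)\ge w(S)$ for all $S\subseteq A$. For every $\beta>1$, some $y\in P$ supported on $A$ satisfies*
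$$\pi_jy_j\le(\beta-1)w_j\quad(j\in A),\qquad\sum_{j\in A}\pi_jy_j\ge\Big(1-\frac1\beta\Big)w(A).$$

Substitutes enter only in the last step, where they restore the Nash certificate $h(\pi,A)=w(A)$ after every event.

**Lemma 3.** *If $P$ has substitutes, Steps 1 and 2 form a $1$-price rule.*

Theorem 1 follows from Lemma 3 and Lemma 1 with $\gamma=1$. The lemmas are proved in Appendix A.

### 3.2 Corollaries of Theorem 1

**Corollary 1.** *Falling Prices is scalable on each of the following classes.*

**(a) Polymatroids.** *Here $P=\{y\ge0:\sum_{j\in S}y_j\le f(S)\text{ for all }S\}$, where $f$ is nondecreasing and submodular with $f(\emptyset)=0$.*

**(b) Generalized flows.** *Jobs sit at the non-sink nodes of a network with a sink, finite arc capacities $u_e$ and gains $g_e>0$. Sending $f_e\in[0,u_e]$ along $e$ delivers $g_ef_e$. Rates are feasible if, for some flow, every non-sink node sends at least what it receives plus the rates of its jobs.*

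**(c) Divisible resources with substitutes valuations.** *There are $D$ resources of unit capacity. A bundle $x$ gives job $j$ any rate up to $v_j(x)$, where $v_j$ is continuous, concave and nondecreasing with $v_j(0)=0$. Each indirect utility $q\mapsto\sup_{x\ge0}(v_j(x)-q\cdot x)$ is submodular on $\mathbb R^D_{\ge0}$.*

The condition in (c) is the linear substitutes condition of [MS09]. It covers linear utilities, unrelated machines, and sums of concave speed-up curves over disjoint groups of resources. Thus the applications treated clairvoyantly in [CIP25] do not require job sizes.

## 4 Monotone regions with no scalable algorithm

### 4.1 Lower bounds for CES utilities

Let $M_\rho$ denote the power mean with exponent $\rho$, so that $M_0$ is the geometric mean. In a *CES$(\rho)$ instance*, there is a finite set $\Omega$ of unit-capacity resources, and job $j$ has a nonempty set $U_j\subseteq\Omega$. Amounts $x_{j\omega}$ give job $j$ any rate up to $M_\rho(x_{j\omega}:\omega\in U_j)$. The case $\rho=0$ is Cobb–Douglas, and $\rho=1$ is linear.

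**Theorem 2.** *For every $\rho\in[0,1)$ there is $\sigma_\rho>1$ such that every online algorithm with speed $\sigma_\rho$ has competitive ratio $\Omega(\sqrt n)$ on CES$(\rho)$ instances with unit weights. This holds for randomized clairvoyant algorithms against an oblivious adversary. One can take $\sigma_0=1.01$.*

Cobb–Douglas instances are monotone, and their regions can be replaced by polytopes.

**Corollary 2.** *Every online algorithm with speed $1.01$ has competitive ratio $\Omega(\sqrt n)$ on monotone instances whose regions are polytopes.*

Combining Theorem 2 with Corollary 1(c) gives an exact threshold.

**Corollary 3.** *For $\rho\in[0,1]$, CES$(\rho)$ instances admit a scalable algorithm if and only if $\rho=1$. This holds with or without clairvoyance.*

### 4.2 Overview of proof techniques

The instance proceeds in rounds. Each round releases two long jobs, and streams of short jobs occupy some of the resources. One long job gets a second opportunity to run within the round, but the algorithm does not know which. It therefore leaves some work behind.

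With linear utilities, the algorithm could catch up by using whichever resources are free later. We prevent this by making the resource patterns of different rounds independent. An old job then always finds a fixed fraction of its resources occupied, and for $\rho<1$ it cannot fully replace them. A price certificate shows that the backlog grows linearly. The proofs are in Appendix B.

## 5 Speed for sparse constraints

Lemma 1 also applies when $\gamma>1$.

**Theorem 3.** *Suppose that either*

*(a) jobs are hyperedges with at most $k$ vertices, and $P$ is the convex hull of the incidence vectors of matchings; or*

*(b) $P=\{y\ge0:By\le\mathbf 1\}$, where $B\ge0$ has between $1$ and $k$ nonzero entries in each column.*

*Then, for $0<\varepsilon\le1$, there is a non-clairvoyant $(k+\varepsilon)$-speed $O(k^2/\varepsilon^2)$-competitive algorithm.*

Graph scheduling is case (a) with $k=2$. The proof is in Appendix C.

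## 6 Discussion and Future Directions

Substitutes suffice for scalable scheduling without job sizes, whereas monotonicity does not suffice even with them.

We have not determined the least speed that suffices on monotone regions. Corollary 2 shows that it is bounded away from $1$, and we did not optimize the constant. We also do not claim that substitutes are necessary for scalability. It would be interesting to know whether the best price rule for a class of regions determines the speed that the class requires.

## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 2

Let
$$V:=\max_{y\in P}\sum_{j\in A}\min\{\pi_jy_j,(\beta-1)w_j\}.$$
Since $P$ is downward closed, we can reduce the coordinates of a maximizer until it obeys the caps and is supported on $A$. So it suffices to prove $V\ge(1-1/\beta)w(A)$.

Write $\min\{a,b\}=\min_{\theta\in[0,1]}(\theta a+(1-\theta)b)$. The minimax theorem, for a function that is affine in each of two variables on compact convex sets, gives
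$$V=\min_{\theta\in[0,1]^A}\Big[h(\theta\pi,A)+(\beta-1)\sum_{j\in A}(1-\theta_j)w_j\Big],\tag{1}$$
where $\theta\pi$ is the coordinatewise product.

Fix $\theta$. For $\tau\in(0,1]$, let $S_\tau=\{j\in A:\theta_j\ge\tau\}$. Then
$$h(\theta\pi,A)\ge\tau\,h(\pi,S_\tau)\ge\tau\,w(S_\tau).$$
Draw $\tau$ with $\Pr[\tau\le a]=a^\beta$ for $a\in[0,1]$. Job $j$ lies in $S_\tau$ with probability $\theta_j^\beta$, and $\mathbb E[1/\tau]=\beta/(\beta-1)$. Hence
$$\sum_{j\in A}w_j\theta_j^\beta=\mathbb E[w(S_\tau)]\le\frac\beta{\beta-1}\,h(\theta\pi,A).$$
The bracket in (1) is therefore at least
$$\Big(1-\frac1\beta\Big)\sum_{j\in A}w_j\big[\theta_j^\beta+\beta(1-\theta_j)\big]\ge\Big(1-\frac1\beta\Big)w(A),$$
by Bernoulli's inequality. ∎

### A.2 Proof of Lemma 1

Fix any unit-speed schedule of finite cost. Let $z(t)$ be its rates and $O(t)$ its set of released, unfinished jobs. For a released job $j$, let $p_j(t)$ and $p_j^*(t)$ be its remaining sizes under our algorithm and under this schedule. Define
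$$\ell_j(t)=\max\{p_j(t)-p_j^*(t),0\},\qquad\Phi(t)=\sum_{j\in A(t)}\pi_j(t)\ell_j(t)\ge0.$$

**Events.** There are at most $2n$ releases and completions in our schedule. A job has $\ell_j=0$ when it enters $A$ and when it leaves $A$. By (C1), no other term jumps upward. So $\Phi$ starts at $0$ and has no upward jumps.

**Between events.** Prices are constant and each $\ell_j$ is Lipschitz. Almost everywhere, $\ell_j'\le z_j$ for $j\in A\cap O$. For $j\in A\setminus O$ we have $p_j^*=0<p_j$, so $\ell_j'=-\sigma y_j$. Using (C3) for the first sum below, and Lemma 2 and the caps for the other two,
$$\begin{aligned}
\Phi'&\le\sum_{j\in A}\pi_jz_j-\sigma\sum_{j\in A}\pi_jy_j+\sigma\sum_{j\in A\cap O}\pi_jy_j\\
&\le\gamma\,w(A)-\sigma\Big(1-\frac1\beta\Big)w(A)+\sigma(\beta-1)\,w(O).
\end{aligned}$$
Our choice of $\beta$ gives $\sigma(1-1/\beta)-\gamma=(\sigma-\gamma)/2$ and $\beta-1=(\sigma+\gamma)/(\sigma-\gamma)$. Integrating over $[0,T]$ and using $\Phi(T)\ge0$,
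$$\frac{\sigma-\gamma}2\int_0^Tw(A(t))\,dt\le\frac{\sigma(\sigma+\gamma)}{\sigma-\gamma}\int_0^\infty w(O(t))\,dt.$$
Letting $T\to\infty$ shows that every job completes and proves the bound. ∎

### A.3 Proof of Lemma 3

We argue by induction over events. After Step 1, a set of old jobs satisfies (C2) because its prices are unchanged. A set $S$ containing a new job $j$ satisfies $h(\pi,S)\ge\pi_jm_j=w(A)\ge w(S)$. So (C2) holds.

Each $h(\pi,S)$ is continuous and nondecreasing in $\pi_j$, so the smallest value in Step 2 exists. It is positive, because (C2) for $\{j\}$ requires $\pi_jm_j\ge w_j$. Step 2 preserves (C2) and never raises a price, which gives (C1).

Call $S$ *tight* if $h(\pi,S)=w(S)$. Just after Step 2 treats job $j$, some tight set contains $j$; otherwise $\pi_j$ could be lowered further. That set stays tight for the rest of the pass, since its value cannot increase and (C2) is preserved.

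At the end of the pass, let $S$ and $S'$ be tight. Submodularity and (C2) give
$$h(\pi,S\cup S')\le h(\pi,S)+h(\pi,S')-h(\pi,S\cap S')\le w(S)+w(S')-w(S\cap S')=w(S\cup S').$$
So unions of tight sets are tight. The tight sets cover $A$, and hence $h(\pi,A)=w(A)$. ∎

### A.4 Proof of Corollary 1

We check Definition 1 for a fixed $\pi$.

For (a), the greedy algorithm for polymatroids [E70] gives
$$h(\pi,S)=\int_0^\infty f(\{j\in S:\pi_j>\tau\})\,d\tau.$$
Each integrand is submodular in $S$.

For (b) and (c), we use the lattice argument of [AM02]. Suppose that
$$h(\pi,S)=\min_{q\ge0}\Big[\Gamma(q)+\sum_{j\in S}\Pi_j(q)\Big],\tag{2}$$
where $\Gamma$ is submodular and each $\Pi_j$ is submodular and nonincreasing, with values in $[0,\infty]$. Let $q,q'$ be optimal for $S,S'$. Evaluate (2) at $q\vee q'$ for $S\cup S'$ and at $q\wedge q'$ for $S\cap S'$. Apply submodularity to $\Gamma$ and to the jobs in $S\cap S'$, and apply monotonicity to the other jobs. This gives
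$$h(\pi,S\cup S')+h(\pi,S\cap S')\le h(\pi,S)+h(\pi,S').$$

In (b), linear programming duality gives (2) with one variable per node, the sink's variable being fixed at $0$. Here
$$\Gamma(q)=\sum_{e=(v,v')}u_e\max\{q_v-g_eq_{v'},0\}.$$
Each term is a convex function of $q_v-g_eq_{v'}$ and is therefore submodular. The function $\Pi_j$ is $0$ if the variable at the node of $j$ is at least $\pi_j$, and is $\infty$ otherwise.

In (c), the zero allocation satisfies the capacity constraints strictly, so Lagrangian duality gives (2) with
$$\Gamma(q)=\sum_dq_d,\qquad\Pi_j(q)=\sup_{x\ge0}\big(\pi_jv_j(x)-q\cdot x\big).$$
If $\pi_j>0$, then $\Pi_j$ is a rescaling of the indirect utility. If $\pi_j=0$, it vanishes.

Finally, in each example listed after Corollary 1, the indirect utility is a sum of functions $\max_d\phi_d(q_d)$ with each $\phi_d$ nonincreasing. Such a function is submodular. Its value at $q\wedge q'$ is the larger of its values at $q$ and $q'$, and its value at $q\vee q'$ is at most the smaller. ∎

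## Appendix B. Proofs for Section 4

Fix $\rho\in[0,1)$, and let $s=\rho/(1-\rho)$. For positive prices $q$ and a bundle $x$ on a set $U$,
$$\frac1{|U|}\sum_{\omega\in U}q_\omega x_\omega\ge M_{-s}(q)\,M_\rho(x).$$
For $\rho>0$, this is Hölder's inequality applied to $x^\rho=(qx)^\rho q^{-\rho}$. For $\rho=0$, it is AM–GM. Summing over jobs, every feasible rate vector satisfies
$$\sum_j|U_j|\,M_{-s}(q_\omega:\omega\in U_j)\,y_j\le\sum_{\omega\in\Omega}q_\omega.\tag{3}$$

### B.1 A sufficient condition

Let $I=\{0,\dots,b-1\}$ with $b\ge3$. A *gadget for speed $\sigma$* consists of a size $p>0$, sets $F,F'\subseteq I$, positive vectors $q,q'\in\mathbb R^I$, and values $\nu_1\ge\nu_2>0$. Both $F$ and $q$ must be invariant under exchanging the indices $1$ and $2$. For $K\subseteq I$, write
$$q(K)=\sum_{k\in K}q_k,\qquad c(q,K)=2p\,M_{-s}(q_k:k\in K).$$
We require three conditions.

- **(G1)** $M_\rho(\mathbf 1[0\in F],\mathbf 1[1\in F])\ge p$ and $M_\rho(\mathbf 1[0\in F'],\mathbf 1[2\in F'])\ge p$.
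- **(G2)** $c(q,\{0,1\})\ge\frac{\nu_1+\nu_2}2$, $\;c(q',\{0,1\})\ge\nu_1$, $\;c(q',\{0,2\})\ge\nu_2$, and $c(q,I),c(q',I)\ge\nu_1$.
- **(G3)** $g:=\nu_1+\nu_2-q(F)-q'(F')-(\sigma-1)(q(I)+q'(I))>0$.

**Lemma 4.** *If a gadget for speed $\sigma\ge1$ exists, then every randomized clairvoyant online algorithm with speed $\sigma$ has competitive ratio $\Omega(\sqrt n)$ on CES$(\rho)$ instances with unit weights.*

*Proof.* Fix a large integer $T$, and let $\Omega=I^T$. The *block* $(t,k)$ is the set $\{\omega:\omega_t=k\}$.

**The instance.** Round $t\in\{1,\dots,T\}$ occupies the time interval $[2t-2,2t)$ and has two halves of length $1$. At its start we release two *long* jobs of size $p$. Long job $i\in\{1,2\}$ uses the blocks $(t,0)$ and $(t,i)$. An independent fair coin makes one of the two jobs *urgent*.

A *stream* on a block consists of $T$ jobs of size $1/T$, each using that block. They are released at intervals of $1/T$ from the start of a half.

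- In the first half, we run a stream on every block $(t,k)$ with $k\notin F$.
- In the second half, if job $1$ is urgent, we run a stream on every block $(t,k)$ with $k\notin F'$.

If job $2$ is urgent, we exchange the indices $1$ and $2$ in $F'$, and also in $q'$ below. The coin of round $t$ has no effect on the input before the second half of that round. There are at most $2bT$ streams, so $n=O(T^2)$.

**The optimum.** Give every stream its block. Each stream job then finishes within time $1/T$, so each stream costs $1$. By (G1), the remaining blocks complete the urgent job in the first half and the other long job in the second half. Hence $\mathrm{OPT}\le(2b+3)T$.

**The algorithm's progress.** Give a long job the value $\nu_1$ if it is urgent and $\nu_2$ otherwise. Processing a fraction of the job collects that fraction of its value. For each stream, let $u$ be its unfinished volume at the end of its half. Let $Z$ be the sum of $u$ over all streams, and let $Q$ be the largest entry of $q$ and $q'$.

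In the first half of round $t$, apply (3) with the price $q_{\omega_t}$ on resource $\omega$. Divide by the block size $b^{T-1}$, and integrate over the half. At speed $\sigma$, the right-hand side is $\sigma q(I)$. The left-hand side includes the following terms, and all its other terms are nonnegative.

- A current stream on block $(t,k)$ contributes $q_k(1-u)$.
- Each current long job contributes $c(q,\{0,1\})$ times the fraction of it processed.
- Each older long job contributes $c(q,I)$ times the fraction of it processed, because $\omega_t$ is uniform on its resource set.

Progress in this half is independent of the current coin. So a current long job yields, in expectation, $(\nu_1+\nu_2)/2$ times its expected processed fraction. By (G2), the expected value collected in this half is at most
$$\sigma q(I)-q(I\setminus F)+Q\,\mathbb E\Big[\sum u\Big],$$
where the sum is over the streams of this half.

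In the second half, use the prices $q'_{\omega_t}$. By (G2), the coefficient of every long job is at least its value. So the same bound holds with $q'$ and $F'$.

Adding the two bounds, the expected value collected in a round is at most $\nu_1+\nu_2-g$, plus $Q$ times the expected unfinished volume of that round's streams. Each round releases value $\nu_1+\nu_2$. Let $N_t$ count the long jobs of rounds $1,\dots,t$ that are unfinished at time $2t$. Each has remaining value at most $\nu_1$, so
$$\nu_1\,\mathbb E[N_t]\ge gt-Q\,\mathbb E[Z].$$

**The algorithm's cost.** A job counted in $N_t$ is alive throughout round $t$. Therefore
$$\mathbb E[\mathrm{ALG}]\ge2\sum_{t=1}^T\mathbb E[N_t]\ge\frac{gT^2-2QT\,\mathbb E[Z]}{\nu_1}.\tag{4}$$

Since $M_\rho\le M_1$, the jobs of one stream have total rate at most $\sigma$. So, $a$ time units after its half ends, a stream has at least $T(u-\sigma a)$ unfinished jobs. It thus costs at least $Tu^2/(2\sigma)$. Cauchy–Schwarz over the at most $2bT$ streams, followed by Jensen's inequality, gives
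$$\mathbb E[\mathrm{ALG}]\ge\frac{\mathbb E[Z]^2}{4b\sigma}.\tag{5}$$

If $\mathbb E[Z]\le gT/(4Q)$, use (4). Otherwise, use (5). In both cases $\mathbb E[\mathrm{ALG}]=\Omega(T^2)$. Some fixed sequence of coins therefore gives ratio $\Omega(T)=\Omega(\sqrt n)$. ∎

### B.2 Proof of Theorem 2

By Lemma 4, it suffices to exhibit gadgets.

**Case $\rho=0$.** Take $b=4$, $p=1$, $F=\{0,1,2\}$, $F'=\{0,2\}$, and
$$q=\big(\tfrac45,\tfrac12,\tfrac12,5\big),\qquad q'=\big(\tfrac14,4,\tfrac14,4\big),\qquad\nu_1=2,\quad\nu_2=\tfrac12.$$
Condition (G1) is immediate. For (G2), we have
$$c(q,\{0,1\})=2\sqrt{2/5}>\tfrac54,\qquad c(q',\{0,1\})=2,\qquad c(q',\{0,2\})=\tfrac12.$$
The entries of each price vector have product $1$, so $c(q,I)=c(q',I)=2$. For $\sigma=1.01$,
$$g=2.5-1.8-0.5-0.01\,(6.8+8.5)=0.047>0.$$

**Case $0<\rho<1$.** Choose $b$ with $(b/2)^{1/s}\ge4$. Take $p=2^{-1/\rho}$, $F=\{0\}$, $F'=\{2\}$, $\nu_1=7/5$ and $\nu_2=2/5$. Set $q_0=1$ and $q'_2=1/2$, and let all other prices equal $L$. Condition (G1) holds with equality.

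Since $1/s=1/\rho-1$, we have $2p=2^{-1/s}$. As $L\to\infty$, it follows that
$$c(q,K)\to(|K|/2)^{1/s}\quad\text{if }0\in K,\qquad c(q',K)\to\tfrac12(|K|/2)^{1/s}\quad\text{if }2\in K.$$
Also $c(q',\{0,1\})=2pL\to\infty$. Every inequality in (G2) is strict in the limit, so (G2) holds for a large finite $L$. Finally, $\nu_1+\nu_2-q(F)-q'(F')=3/10$, so (G3) holds for some $\sigma>1$. ∎

### B.3 Proof of Corollary 2

For $\rho=0$, the PF objective is
$$\sum_j\sum_{\omega\in U_j}\frac{w_j}{|U_j|}\log x_{j\omega}.$$
It separates over resources, and PF divides each resource among its users in proportion to $w_j/|U_j|$. Adding a job can only reduce the other jobs' shares, so the instance is monotone.

Consider the finite set of all jobs that the construction might release, over all coin outcomes. Take the PF rate vector of every subset of these jobs, together with the finitely many rate vectors used by our offline schedules. Let $P'$ be the downward closure of their convex hull.

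Then $P'\subseteq P$ is a polytope that does not depend on the coins. It has the same PF rates as $P$, so it is monotone. The offline schedules remain feasible, and (3) remains valid. Hence the proof of Lemma 4 applies to $P'$. ∎

## Appendix C. Proofs for Section 5

We prove Theorem 3 by constructing a $k$-price rule and applying Lemma 1.

Order the jobs by release time, with ties broken in a fixed way. Say that job $j$ *uses* $d$ if $d$ is one of its vertices in case (a), or if $B_{dj}>0$ in case (b). In case (a), let $B$ be the incidence matrix. Let $W_d(j)$ be the weight of the jobs in $A$ that use $d$ and come no later than $j$. Set
$$\pi_j=\sum_dB_{dj}W_d(j).$$

**(C1).** Later arrivals do not change $\pi_j$, and completions can only lower it.

**(C3).** Let $W_d$ be the total weight of the jobs in $A$ that use $d$. Every $z\in P$ satisfies $Bz\le\mathbf 1$, so
$$\sum_{j\in A}\pi_jz_j\le\sum_dW_d\,(Bz)_d\le\sum_dW_d\le k\,w(A).$$

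**(C2) in case (a).** Scan $S$ from latest to earliest, and build a matching greedily. Every $i\in S$ shares a vertex with a chosen job $j$ that comes no earlier than $i$, possibly $i$ itself. Then $w_i$ is counted in $\pi_j$. So the matching has total price at least $w(S)$.

**(C2) in case (b).** By linear programming duality, $h(\pi,S)=\sum_dq_d$ for some $q\ge0$ with $\sum_dB_{dj}q_d\ge\pi_j$ for all $j\in S$. Each $j\in S$ therefore uses some $d$ with $q_d\ge W_d(j)$. Assign $j$ to one such $d$. If $j$ is the latest job assigned to $d$, then the jobs assigned to $d$ have total weight at most $W_d(j)\le q_d$. Summing over $d$ gives $h(\pi,S)\ge w(S)$. ∎
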